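\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\p}{\partial}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\gb}{\bar{g}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{\mathrm{Rm}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SEH}{S_{\mathrm{EH}}}
\newcommand{\dw}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Exact diffeomorphism symmetry on a lattice:\\ an exponentially local action for Riemannian gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

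\begin{abstract}
A lattice action for the Riemannian Einstein equations is constructed in every dimension $d\geq3$. It has an exact gauge symmetry with $d$ arbitrary parameters at each vertex. The action is fully nonlinear, its couplings decay exponentially on the scale of the mesh, and it tends to the Einstein--Hilbert action. Its critical points represent Einstein metrics exactly, and the symmetry acts on them by diffeomorphisms. This shows that four-dimensional gravity can be discretized without breaking its gauge symmetry, even at curved solutions. The construction is related to the extension of Noether's Second Theorem to constrained gauge functions.

\medskip\noindent\textbf{Keywords:} gauge symmetries, lattice gravity, perfect actions, Bianchi identities
\end{abstract}

\section{Introduction}

A good discretization of a field theory ought to keep the gauge symmetries. By Noether's Second Theorem, these correspond to identities between the Euler--Lagrange equations; when they are lost, gauge modes turn into spurious degrees of freedom. For internal symmetries, the remedy has been known since Wilson (1974). General relativity is harder, because its gauge transformations move points.

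The best-known discrete action for gravity is due to Regge (1961). On a flat background it has $d$ gauge modes per vertex (Ro\v{c}ek \& Williams, 1981). Dittrich (2008) stresses that a genuine symmetry must act nontrivially on solutions, so that the Hessian of the action has these null vectors at curved solutions too. The four-dimensional Regge action fails this test (Bahr \& Dittrich, 2009a; see also Dittrich \& H\"ohn, 2010). Bahr \& Dittrich (2009a) single out the resulting question: can a discrete model of gravity have exact diffeomorphism symmetry, or does the symmetry appear only in the continuum limit?

The natural candidates are the `perfect actions' of Hasenfratz \& Niedermayer (1994), which are obtained by eliminating the short-wavelength part of a field. Bahr \& Dittrich (2009b) found such an action for three-dimensional gravity with a cosmological constant, and began the study of the four-dimensional case. Linearized theories are treated by Bahr, Dittrich \& He (2011) and Asante \& Dittrich (2022); Dittrich (2012) discusses the perturbative problem. A perfect action for four-dimensional gravity is expected to couple distant vertices (Dittrich, 2014; see also Dittrich, Kami\'nski \& Steinhaus, 2014). To our knowledge, it has not been shown that a gauge-invariant one exists for the nonlinear theory, or that its couplings can be made to decay. There are two obstacles: averaging over a mesh is not covariant, and the Einstein--Hilbert action is indefinite.

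Our Bianchi identities are derived as in Hydon \& Mansfield (2011), who regard a gauge function as a further dependent variable. If that function obeys a linear constraint, Noether's identity acquires a term containing a Lagrange multiplier, and one obtains relations between the Euler--Lagrange equations by eliminating the multiplier. Fixing a gauge in general relativity produces a constraint of this kind. We relax it by allowing a source that is determined by its values on the lattice. The constrained gauge functions are then parametrized by an \emph{arbitrary} lattice function, and the multiplier term becomes one of the lattice Euler--Lagrange expressions.

We prove that on any closed manifold of dimension $d\geq3$, with any cosmological constant and any sufficiently fine quasi-uniform mesh, there is an action with the following properties.
\begin{enumerate}
\item[(i)] It is analytic and exponentially local (Theorem \ref{thm:action}).
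\item[(ii)] It has an exact, exponentially local gauge symmetry, and so obeys $d$ exact Bianchi identities at each vertex (Theorem \ref{thm:gauge}).
\item[(iii)] The action tends to the Einstein--Hilbert action, and the gauge transformations tend to Lie derivatives (Theorem \ref{thm:limit}).
\item[(iv)] Its solutions represent Einstein metrics exactly. At every solution, the null vectors of the Hessian are precisely the gauge modes and the infinitesimal Einstein deformations (Theorem \ref{thm:sol}).
\end{enumerate}
The variables at each vertex are a positive definite metric and an auxiliary vector. Locality has the meaning that is usual in lattice field theory (Hern\'andez, Jansen \& L\"uscher, 1999): couplings decay exponentially, at a fixed rate in lattice units, for all fields that vary little from one vertex to the next.

Several other ingredients are borrowed. That a symmetry can survive a non-invariant averaging in a modified form was observed by Ginsparg \& Wilson (1982). Balaban (1985) fixed only the short-wavelength gauge freedom in his analysis of the corresponding variational problem for Yang--Mills fields. Our gauge condition is that of DeTurck (1983), with a source as in Friedrich (1985). The decay estimate uses the method of Combes \& Thomas (1973), and is akin to that of M{\aa}lqvist \& Peterseim (2014).

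\section{Constrained gauge functions: the continuous case}

Let $M$ be a closed connected manifold of dimension $d\geq3$. It carries a reference Riemannian metric $\gb$, with connection $\nb$ and curvature $\Rb$; unlabelled norms, distances and volumes refer to $\gb$. The Einstein--Hilbert action of a Riemannian metric $g$ is
\[
\SEH(g)=\int_M(R_g-2\Lambda)\,\upd V_g .
\]
We use `Einstein metric' to mean a critical point of $\SEH$, so that $\mathrm{Ric}_g=2\Lambda g/(d-2)$.

Let $F$ be a vector field, and put
\[
W(g)^i=g^{jk}\big(\Gamma^i_{jk}-\overline{\Gamma}{}^i_{jk}\big),\qquad w=W(g)-F,
\]
\[
I_0(g,F)=\SEH(g)-\tfrac12\int_M|w|_g^2\,\upd V_g .
\]
The field $F$ is auxiliary: its Euler--Lagrange equation is $w=0$, and eliminating it returns $\SEH$. To write down the equation for $g$, we use the bilinear form
\[
\dw{k}{k'}_g=\langle k,k'\rangle_g-\tfrac12\tr_gk\,\tr_gk'
\]
on symmetric tensors, which is indefinite but nondegenerate. The variation of $W$ in the direction $k$ is
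\[
W'k=\operatorname{div}_gk-\tfrac12\operatorname{grad}_g\tr_gk+k*\nb g,
\]
where $*$ denotes a contraction whose coefficients are analytic functions of $g$. Integration by parts gives
\[
\p_gI_0\cdot k=-\tfrac12\int_M\dw{\cF_0}{k}_g\,\upd V,
\]
where, with $\rho=\upd V_g/\upd V$,
\[
\cF_0=\rho\Big(2\,\mathrm{Ric}_g-\Lie_wg-\frac{4\Lambda}{d-2}\,g\Big)+w*w+w*\nb g .
\]
DeTurck's identity (see Shi, 1989, Lemma 2.1) states that $2\,\mathrm{Ric}_g-\Lie_Wg$ equals $-g^{ij}\nb_i\nb_jg$, up to terms that are quadratic in $\nb g$ or linear in $\Rb$. Therefore
\begin{equation}\label{F0}
\cF_0=-\rho\,g^{ij}\nb_i\nb_jg+\mathcal{R},
\end{equation}
where $\mathcal{R}$ is a sum of terms of the types
\[
\nb g*\nb g,\quad\nb g*F,\quad F*F,\quad\nb F,\quad\Rb,\quad\Lambda,
\]
with coefficients that are analytic in $g$.

Now vary $g$ by $\Lie_\zeta g$, where $\zeta$ is any vector field. The connection of $g$ changes by its Lie derivative, whereas $\nb$ does not change, so
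\[
W'\Lie_\zeta g=[\zeta,W]+g^{jk}(\Lie_\zeta\nb)_{jk}.
\]
If $F$ is varied by $\nu$ at the same time, then $w$ changes by $\Lie_\zeta w+\cD\zeta-\nu$, where
\begin{equation}\label{D}
\cD\zeta=W'\Lie_\zeta g-[\zeta,w]=g^{jk}\nb_j\nb_k\zeta+[\zeta,F]+\Rb*\zeta .
\end{equation}
Dragging both $g$ and $w$ along $\zeta$ leaves $I_0$ unchanged. Hence
\begin{equation}\label{N0}
\p_gI_0\cdot\Lie_\zeta g+\p_FI_0\cdot\nu=-\int_M\langle w,\cD\zeta-\nu\rangle_g\,\upd V_g .
\end{equation}

When $F$ is held fixed, $I_0$ is invariant under the gauge functions that satisfy $\cD\zeta=0$. Taking the variational derivative of (\ref{N0}) with respect to $\zeta$ gives Hydon and Mansfield's relation for this constraint, with $w$ as the multiplier (up to sign). The constraint is elliptic, so it leaves no local freedom in $\zeta$. At the other extreme, if $F$ is unrestricted then so is $\zeta$. We shall take an intermediate course, giving $F$ exactly $d$ degrees of freedom per vertex.

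\section{A local inverse on the mesh}

Fix a metric $g_*$ on $M$ and a constant $\Lambda_*$. For a mesh of size $\ell$, we work in lattice units:
\[
\gb=\ell^{-2}g_*,\qquad\Lambda=\ell^2\Lambda_* .
\]
Then $\Rb$ and its derivatives are $O(\ell^2)$. Henceforth $\ell$ is sufficiently small. Constants, including those implied by $O(\cdot)$, never depend on $\ell$, on the choice of a vertex or a lattice field, or on the small parameters $\varepsilon$ and $\delta$ that are introduced in \S\ref{sec:action}.

A \emph{mesh} is a set $\mathcal{V}\subset M$ of vertices at mutual distance at least $1$, with a smooth partition of unity $\{\varphi_v\}_{v\in\mathcal{V}}$. We require that $\varphi_v\geq0$, that $\varphi_v(v)=1$, that $\varphi_v$ is supported in the ball $B_v=B(v,r)$ for a fixed $r$, and that its derivatives of each order are uniformly bounded. Every maximal set of points at mutual distance at least $1$ carries such a partition, with $r=2$. The numbers $m_v=\int\varphi_v\,\upd V$ are bounded above and away from zero. By volume comparison, for each fixed $\beta>0$ and small $\ell$,
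\begin{equation}\label{sum}
\int_M e^{-\beta\dist(x,x_0)}\,\upd V(x)+\sum_v e^{-\beta\dist(v,x_0)}\leq C(\beta).
\end{equation}

A tensor $a$ at $v$ extends by radial parallel transport to a field $\tau_va$ on $B(v,3r)$, whose covariant derivatives are $O(\ell^2)|a|$. Define the averaging and interpolation operators
\[
(\Pi y)_v=\frac1{m_v}\int_M\varphi_v\,\tau_v^{-1}y\,\upd V,\qquad Ja=\sum_v\varphi_v\,\tau_va_v .
\]
They are adjoint with respect to the weights $m_v$. Moreover, $J$ is injective, because $(Ja)(v)=a_v$. We use the weighted H\"older norms
\[
\|y\|_{k,\omega}=\sup_x\,\omega(x)\|y\|_{C^{k,1/2}(B(x,1))},\qquad\omega=1\quad\text{or}\quad\omega=e^{\gamma\dist(\cdot,v)},
\]
and omit $\omega$ when it is $1$.

\begin{lemma}\label{lem}
Let $a^{ij}$ be a symmetric tensor field that is uniformly positive definite and uniformly bounded in $C^6$. Then the operator
\[
A=-\nb_i\,a^{ij}\,\nb_j+J\Pi
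\]
is invertible on vector fields and on symmetric $2$-tensors. If $\gamma>0$ is fixed and small enough, then for all of the above weights,
\[
\|y\|_{k+2,\omega}\leq C\|Ay\|_{k,\omega},\qquad0\leq k\leq3 .
\]
\end{lemma}

\begin{proof}
In the frame given by $\tau_v$, the tensor $\nb y$ differs from the ordinary gradient by $O(\ell^2)y$, and $(\Pi y)_v$ is a weighted mean of $y$. So the Poincar\'e inequality gives
\[
\|y\|_{L^2(B_v)}^2\leq C\big(\|\nb y\|_{L^2(B_v)}^2+|(\Pi y)_v|^2\big).
\]
The balls $B_v$ cover $M$ with bounded overlap, and therefore
\[
\int_M\langle Ay,y\rangle\,\upd V=\int_Ma^{ij}\langle\nb_iy,\nb_jy\rangle\,\upd V+\sum_vm_v|(\Pi y)_v|^2\geq c\|y\|_{H^1}^2 .
\]
As $A$ is a finite-rank perturbation of an elliptic operator of index zero, it is invertible.

Fix $x_0$ and put $\theta=e^{-\beta\dist(\cdot,x_0)}$, where $0<\beta\leq1$. We have $|\nb\theta|\leq\beta\theta$, and $\theta/\theta(v)=1+O(\beta)$ on $B_v$. Comparison with the previous estimate for $\theta y$ yields
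\[
\int_M\langle Ay,\theta^2y\rangle\,\upd V\geq(c-C\beta)\|\theta y\|_{H^1}^2 .
\]
Choose $\beta$ with $C\beta\leq c/2$, so that $\|\theta y\|_{L^2}\leq C\|\theta Ay\|_{L^2}$. If $\gamma\leq\beta/2$, then
\[
\omega(x_0)\,\theta\,|Ay|\leq e^{-\beta\dist(\cdot,x_0)/2}\|Ay\|_{0,\omega},
\]
and (\ref{sum}) shows that
\[
\omega(x_0)\|y\|_{L^2(B(x_0,2+2r))}\leq C\|Ay\|_{0,\omega}.
\]
This also bounds $\omega(x_0)J\Pi y$, with its derivatives, on $B(x_0,2)$. The result follows by applying the interior Schauder estimate on that ball to the equation $-\nb_ia^{ij}\nb_jy=Ay-J\Pi y$.
\end{proof}

By the Neumann series, the same conclusions hold for any operator whose difference from $A$ is sufficiently small in the relevant weighted norms.

\section{From the continuum to the lattice: the action}\label{sec:action}

A lattice field $z=(u,f)$ assigns to each vertex $v$ an inner product $u_v$ on $T_vM$ and a vector $f_v\in T_vM$. Fix any $\kappa>1$, however large; constants may depend on it. The field $z$ is \emph{admissible} if
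\[
\kappa^{-1}\gb<u_v<\kappa\gb,\qquad|f_v|<\varepsilon,\qquad|u_{v'}-(\tau_vu_v)(v')|<\varepsilon\quad\text{when }\dist(v,v')\leq2r .
\]
The admissible fields form an open convex set $\cU_\varepsilon$. We assume that $\ell\leq\varepsilon$. Note that $u$ need not be close to $\gb$.

Let $\p_v$ denote differentiation with respect to $z_v$. A family of functions $\Phi_v$ on $\cU_\varepsilon$ is \emph{exponentially local} if it is uniformly bounded and, for each $n\geq1$,
\begin{equation}\label{local}
|\p_{v_1}\cdots\p_{v_n}\Phi_v|\leq C_n\exp\big(-\gamma\max_j\dist(v,v_j)\big).
\end{equation}
In the original units, the range of such a function is $O(\ell)$.

We couple a continuous metric $g$ to the lattice field by the functional
\begin{equation}\label{I}
I(g,z)=I_0(g,Jf)-\tfrac14\sum_vm_v\dw{b_v-u_v}{b_v-u_v}_{u_v},\qquad b=\Pi g .
\end{equation}
The last term uses the same indefinite form as the kinetic term, so that this form factors out of the equation for $g$. Explicitly, $\p_gI\cdot k=-\frac12\int\dw{\cF}{k}_g\,\upd V$, where
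\begin{equation}\label{F}
\cF(g,z)=-\rho\,g^{ij}\nb_i\nb_jg+\sum_v\varphi_v\,\Theta(g,\tau_vu_v)\,\tau_v(\Pi g-u)_v+\mathcal{R}.
\end{equation}
Here $\mathcal{R}$ is as in (\ref{F0}), with $F=Jf$. The matrix $\Theta$ is defined by $\dw{\Theta(g,u)y}{k}_g=\dw{y}{k}_u$; it is analytic, and $\Theta(g,g)$ is the identity.

\begin{theorem}\label{thm:action}
There exist $\delta,\varepsilon,\gamma>0$ such that, for all small $\ell$ and each $z\in\cU_\varepsilon$, the functional $I(\cdot,z)$ has exactly one critical point $g=g(z)$ with $\|g-Ju\|_4\leq\delta$. It is a smooth metric, it depends analytically on $z$, and $\|g-Ju\|_4\leq C\varepsilon$. The lattice action
\[
S(z)=I\big(g(z),z\big)=\sum_vL_v(z)
\]
has the analytic, exponentially local Lagrangian
\[
L_v=\int_M\varphi_v\big(R_g-2\Lambda-\tfrac12|w|_g^2\big)\,\upd V_g-\tfrac14m_v\dw{b_v-u_v}{b_v-u_v}_{u_v}.
\]
\end{theorem}

\begin{proof}
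Put $g_0=Ju$. Then $\kappa^{-1}\gb\leq g_0\leq\kappa\gb$. Admissibility implies that $g_0-\tau_vu_v$ is $O(\varepsilon)$ on $B_v$, together with its derivatives. It follows that $\nb g_0$ and $Jf$ are $O(\varepsilon)$ in every norm $\|\cdot\|_k$, and that $\Pi g_0-u=O(\varepsilon)$. Hence
\[
\|\cF(g_0,z)\|_2\leq C\varepsilon .
\]

Let $A_0$ be the operator in Lemma \ref{lem} with $a^{ij}=\rho(g_0)g_0^{ij}$, and suppose that $\|g-g_0\|_4\leq\delta$. Differentiate (\ref{F}) with respect to $g$. Every term of $\p_g\cF-A_0$ has finite range and contains one of the factors
\[
g-g_0,\quad g-\tau_vu_v,\quad\nb g,\quad\nb g_0,\quad\Pi g-u,\quad Jf,\quad\Rb,\quad\Lambda,
\]
or a derivative of one of them. So, for every weight,
\begin{equation}\label{pert}
\|(\p_g\cF-A_0)k\|_{2,\omega}\leq C(\varepsilon+\delta)\|k\|_{4,\omega}.
\end{equation}
Choose $\delta$ small, and then choose $\varepsilon$ much smaller. The map $g\mapsto g-A_0^{-1}\cF(g,z)$ sends the ball $\|g-g_0\|_4\leq\delta$ into itself, with Lipschitz constant at most $\frac12$. Its unique fixed point is $g(z)$, and for every $G$ in the ball,
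\begin{equation}\label{stab}
\|g(z)-G\|_4\leq C\|\cF(G,z)\|_2 .
\end{equation}
Taking $G=g_0$ gives the stated bound. Smoothness follows from elliptic regularity. By (\ref{pert}), the operator $\p_g\cF$ is invertible, uniformly in all of the weighted norms. The analytic implicit function theorem shows that $g(z)$ is analytic.

To prove locality, fix $j$ and take $\omega=e^{\gamma\dist(\cdot,v_j)}$. We claim that
\[
\|\p_{v_1}\cdots\p_{v_n}g\|_{4,\omega}\leq C_n .
\]
Apply $\p_{v_1}\cdots\p_{v_n}$ to $\cF(g(z),z)=0$. This expresses $\p_g\cF\cdot\p_{v_1}\cdots\p_{v_n}g$ as a sum of bounded multilinear expressions of finite range. Their arguments are lower derivatives of $g$ and unit variations of the $z_{v_i}$. In each term, exactly one argument involves $\p_{v_j}$. Estimate that argument in the weighted norm and the others in the unweighted norm, then invert $\p_g\cF$. The claim follows by induction on $n$.

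Finally, $L_v$ depends only on the $2$-jet of $g$ on $B_v$ and on $z$ near $v$, so it satisfies (\ref{local}).
\end{proof}

As $\p_gI$ vanishes at $g(z)$, the lattice Euler--Lagrange expressions are
\begin{equation}\label{EL}
E_v(z)\equiv\p_vS(z)=(\p_vI)\big(g(z),z\big).
\end{equation}
These are also exponentially local.

\section{Gauge symmetries and difference relations}

The averaging term in (\ref{I}) is not invariant when $g$ alone is varied, but the change can be absorbed by $u$. Given a vector field $\zeta$, define at each vertex
\[
\dot b=\Pi\Lie_\zeta g,\qquad q(\zeta)=\tfrac12\big(\dot b\,b^{-1}u+u\,b^{-1}\dot b\big).
\]
With $P=\frac12b^{-1}\dot b$, we have $\dot b=P^Tb+bP$ and $q(\zeta)=P^Tu+uP$. So the pair $(\dot b,q(\zeta))$ is an infinitesimal change of frame, which leaves $\dw{b-u}{b-u}_u$ unchanged. Therefore (\ref{N0}) gives
\begin{equation}\label{N1}
\p_gI\cdot\Lie_\zeta g+\p_uI\cdot q(\zeta)+\p_fI\cdot\mu=-\int_M\langle w,\cD\zeta-J\mu\rangle_g\,\upd V_g
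\end{equation}
for every vector field $\zeta$ and every lattice vector field $\mu$.

The multiplier $w$ drops out if $\zeta$ satisfies the relaxed constraint
\begin{equation}\label{con}
\cD\zeta=J\mu\quad\text{for some }\mu .
\end{equation}
This constraint can be solved locally. Set $g=g(z)$ and $F=Jf$ in (\ref{D}), and define
\[
\mathcal{B}=-\cD+J\Pi .
\]
In each weighted norm, $\mathcal{B}$ differs by $O(\varepsilon)$ from the operator in Lemma \ref{lem} with $a^{ij}=g_0^{ij}$. After decreasing $\varepsilon$ and $\gamma$ if necessary, $\mathcal{B}$ is invertible and $\|\zeta\|_{4,\omega}\leq C\|\mathcal{B}\zeta\|_{2,\omega}$. Now (\ref{con}) is equivalent to $\mathcal{B}\zeta=J(\Pi\zeta-\mu)$, so its general solution is
\begin{equation}\label{zeta}
\zeta=\mathcal{B}^{-1}J\xi,\qquad\mu=\Pi\zeta-\xi ,
\end{equation}
where $\xi$ is an \emph{arbitrary} lattice vector field. The map $\xi\mapsto\zeta$ is injective, because $J$ is. We have reached the central result.

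\begin{theorem}\label{thm:gauge}
With $\zeta$ and $\mu$ given by (\ref{zeta}), the characteristic
\[
Q(z)\xi=(Q^u\xi,\,Q^f\xi)=\big(q(\zeta),\,\mu\big)
\]
generates an exact symmetry of $S$ for every $\xi$. Write $(Q\xi)_v=\sum_{v'}Q_{vv'}\xi_{v'}$. Then the Euler--Lagrange expressions satisfy the $d$ relations
\begin{equation}\label{Bianchi}
\sum_vQ_{vv'}(z)^TE_v(z)\equiv0
\end{equation}
at every vertex $v'$, for all $z\in\cU_\varepsilon$. The coefficients $Q_{vv'}$ are analytic, and they satisfy (\ref{local}) for $n\geq0$, with $v'$ included among the $v_j$.
\end{theorem}

\begin{proof}
At $g=g(z)$, the first term of (\ref{N1}) vanishes. The right-hand side vanishes by (\ref{con}). By (\ref{EL}), what remains is $\sum_vE_v\cdot(Q\xi)_v=0$. Differentiating this with respect to $\xi_{v'}$ gives (\ref{Bianchi}).

For the estimates, differentiate $\mathcal{B}\zeta=J\xi$ with respect to $\xi_{v'}$ and the $z_{v_j}$. The induction in the proof of Theorem \ref{thm:action} applies, with $\mathcal{B}$ in place of $\p_g\cF$. The result follows because $(Q\xi)_v$ depends only on $z_v$, $\xi_v$ and the restrictions of $g$ and $\zeta$ to $B_v$.
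\end{proof}

\begin{example}
Let $M$ be a flat torus with the hypercubic lattice, let $\Lambda=0$, and take $\varphi_v(x)=\varphi(x-v)$. Then $S$ is invariant under lattice translations. At the flat solution $z=(\gb,0)$, the operator $\cD$ is the Laplacian, and (\ref{zeta}) can be solved by Fourier series. For a mode $\xi$ with nonzero wavevector $p$,
\[
Q^u\xi=\mathrm{i}\,(a\otimes\xi+\xi\otimes a),\qquad Q^f\xi=-\frac{\xi}{1+\sigma},
\]
where
\[
\sigma=\sum_{k\in p+2\pi\mathbb{Z}^d}\frac{|\hat\varphi(k)|^2}{|k|^2},\qquad a=\frac1{1+\sigma}\sum_{k\in p+2\pi\mathbb{Z}^d}\frac{|\hat\varphi(k)|^2\,k}{|k|^2}.
\]
For a partition of unity, $\hat\varphi(0)=1$ and $\hat\varphi$ vanishes on the rest of $2\pi\mathbb{Z}^d$. Hence $a=p+O(|p|^3)$ and $(1+\sigma)^{-1}=|p|^2+O(|p|^4)$, in agreement with the continuous theory. Being odd and periodic, $a$ vanishes whenever each component of $p$ is $0$ or $\pi$. However, $Q^f\xi$ does not vanish at any such nonzero $p$. Thus the auxiliary vector prevents the gauge symmetry from degenerating at short wavelengths.
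\end{example}

Truncation produces finite difference schemes whose Bianchi identities hold with exponential accuracy.

\begin{corollary}
For all sufficiently large $N$, there are a Lagrangian $L^N$ and a characteristic $Q^N$ of range $N$, defined on $\cU_{\varepsilon/2}$, which differ from $L$ and $Q$ by $O(e^{-cN})$ and satisfy (\ref{Bianchi}) with an error $O(e^{-cN})$.
\end{corollary}

\begin{proof}
For each $v$, take a cutoff $0\leq\chi_v\leq1$ that is $1$ on $B(v,N/2)$, vanishes outside $B(v,N)$, and has Lipschitz constant $2/N$. For large $N$, the field $z^v=\chi_vz+(1-\chi_v)(\gb,0)$ lies in $\cU_\varepsilon$. Put
\[
L_v^N(z)=L_v(z^v),\qquad Q^N_{vv'}(z)=\chi_v(v')\,Q_{vv'}(z^v).
\]
Apply the mean value theorem on the segment from $z$ to $z^v$, using (\ref{local}) and (\ref{sum}). This gives $L^N_v-L_v=O(e^{-\gamma N/8})$ and
\[
|\p_{v'}L_v^N-\p_{v'}L_v|+|Q^N_{vv'}-Q_{vv'}|\leq Ce^{-\gamma N/8}\,e^{-\gamma\dist(v,v')/2}.
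\]
Now sum over $v$ and use (\ref{Bianchi}).
\end{proof}

\section{The continuum limit}

Let $G_*$ be a smooth metric with $\kappa^{-1}g_*<G_*<\kappa g_*$, and let $F_*$ and $Z$ be smooth vector fields. These do not depend on $\ell$, and constants in this section may depend on them. In lattice units, put
\[
G=\ell^{-2}G_*,\qquad F=\ell^2F_*,\qquad z=(\Pi G,\Pi F).
\]
The $j$th covariant derivatives of $G$, $F$ and $Z$ are $O(\ell^{s+j})$, with $s=0,1,-1$ respectively. For any field $y$ with this property,
\begin{equation}\label{approx}
\|J\Pi y-y\|_k=O(\ell^{s+1})\quad\text{for every }k,
\end{equation}
because $\tau_v(\Pi y)_v-y$ and its derivatives are $O(\ell^{s+1})$ on $B_v$.

\begin{theorem}\label{thm:limit}
For small $\ell$, the field $z$ is admissible and the following hold.
\begin{enumerate}
\item[(a)] The action satisfies
\[
\ell^{d-2}S(z)=\int_M\big(R_{G_*}-2\Lambda_*-\tfrac12|W(G_*)-F_*|_{G_*}^2\big)\,\upd V_{G_*}+O(\ell).
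\]
If $F_*=W(G_*)$, the integral is the Einstein--Hilbert action of $G_*$ and the error is $O(\ell^2)$. The same estimates hold for first derivatives along smooth one-parameter families $(G_*,F_*)$.
\item[(b)] $Q^u(z)\,\Pi Z=\Pi(\Lie_ZG)+O(\ell)$, where the leading term is $O(1)$.
\item[(c)] The dimension of $\ker Q(z)$ is bounded independently of $\ell$. So all but a bounded number of the $d|\mathcal{V}|$ relations (\ref{Bianchi}) are independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Admissibility is clear, and $\|G-Ju\|_4=O(\ell)$ by (\ref{approx}). In $\cF(G,z)$, the averaging term vanishes and every other term is $O(\ell^2)$. So (\ref{stab}) shows that $y=g(z)-G$ satisfies $\|y\|_4=O(\ell^2)$.

(a) The volume of $M$ is $O(\ell^{-d})$. Taylor's theorem about the critical point $g(z)$ therefore gives
\[
S(z)=I(G,z)+O(\ell^{4-d}),\qquad I(G,z)=I_0(G,J\Pi F).
\]
By (\ref{approx}), replacing $J\Pi F$ by $F$ changes the integrand of $I_0$ by $O(\ell^3)$ in general, and by $O(\ell^4)$ if $F=W(G)$. Rescaling gives the result.

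For a family, put $H(y,t)=I(G_t+y,z_t)$. Then $\upd S/\upd t=\p_tH(y,t)$, evaluated at $y=g(z_t)-G_t$. Both $\cF(G_t,z_t)$ and its $t$-derivative are $O(\ell^2)$, so
\[
\p_tH(y,t)=\p_tH(0,t)+\p_t\p_yH(0,t)\cdot y+O(\ell^{4-d})=\p_tH(0,t)+O(\ell^{4-d}).
\]
The rest of the argument is unchanged.

(b) With $\xi=\Pi Z$, we have $\mathcal{B}(\zeta-Z)=\cD Z$, which is $O(\ell)$ by (\ref{D}) and (\ref{approx}). Thus $\|\zeta-Z\|_4=O(\ell)$. As $\Lie_Zy=O(\ell)$, it follows that $\Lie_\zeta g=\Lie_ZG+O(\ell)$. Finally, $b=u+O(\ell^2)$, so $q(\zeta)=\dot b+O(\ell^2)$.

(c) If $Q\xi=0$ then $\mu=0$, and so $\cD\zeta=0$. Here $\nb g$ and $Jf$ are $O(\ell)$, while $\nb Jf$ and $\Rb$ are $O(\ell^2)$. Pairing (\ref{D}) with $\zeta$ and integrating by parts gives $\|\nb\zeta\|_{L^2}\leq C\ell\|\zeta\|_{L^2}$. In terms of the fixed metric $g_*$, this reads $\|\nabla\zeta\|_{L^2}\leq C\|\zeta\|_{L^2}$. By the min--max principle for $\nabla^*\nabla$, any linear space of such fields has bounded dimension. The map $\xi\mapsto\zeta$ is injective, so the same is true of $\ker Q(z)$.
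\end{proof}

\section{Lattice solutions and their symmetries}

It remains to show that the lattice equations have the right solutions, and that the symmetry acts on these nontrivially. The tool is again (\ref{N1}), which now forces the multiplier to vanish. For an Einstein metric $g$, let $\mathcal{H}(g)$ be the space of smooth solutions of the linearized Einstein equations, modulo Lie derivatives of $g$. This is the finite-dimensional space of infinitesimal Einstein deformations, with $\Lambda$ fixed.

\begin{theorem}\label{thm:sol}
\begin{enumerate}
\item[(a)] If $z\in\cU_\varepsilon$ is a critical point of $S$, then $g=g(z)$ is an Einstein metric, and
\[
u=\Pi g,\qquad Jf=W(g),\qquad S(z)=\SEH(g).
\]
\item[(b)] Let $G_*$ be an Einstein metric for $\Lambda_*$, with $\kappa^{-1}g_*<G_*<\kappa g_*$. For all small $\ell$, there are a critical point $z$ of $S$ and a diffeomorphism $\psi$ such that $g(z)=\psi^*(\ell^{-2}G_*)$.
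\item[(c)] At any critical point, the variation $Q\xi$ of $z$ induces the variation $\Lie_\zeta g$ of $g(z)$. The kernel of $Q$ is isomorphic to the space of Killing fields of $g$. The image of $Q$ lies in the kernel of the Hessian $S''$, and
\[
\ker S''/\im Q\cong\mathcal{H}(g).
\]
In particular, the nullity of the Hessian is $d|\mathcal{V}|-\dim\mathrm{Isom}(g)+\dim\mathcal{H}(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{EL}), all partial derivatives of $I$ vanish at $(g,z)$. At each vertex, use a $u$-orthonormal frame and put $X=u^{-1}b-1$, so that $\dw{b-u}{b-u}_u=\tr X^2-\frac12(\tr X)^2$. The equation $\p_uI=0$ amounts to
\[
(1+X)\big(X-\tfrac12(\tr X)1\big)=0 .
\]
As $1+X$ is invertible and $d\neq2$, this gives $X=0$, that is, $u=\Pi g$.

The left-hand side of (\ref{N1}) vanishes for all $\zeta$ and $\mu$. Choosing $\zeta=\mathcal{B}^{-1}w$ and $\mu=\Pi\zeta$ gives $\int|w|_g^2\,\upd V_g=0$, so $w=0$. Now $I-\SEH$ is quadratic in $w$ and $b-u$, both of which vanish. Hence $g$ is a critical point of $\SEH$, and $S(z)=\SEH(g)$.

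(b) Put $G=\ell^{-2}G_*$ and $f_0=\Pi W(G)$. For a small vector field $y$, let $\psi_y(x)=\exp_xy(x)$. We solve
\[
\mathcal{P}(y)\equiv-W(\psi_y^*G)+J(f_0+\Pi y)=0 .
\]
The connection of $\psi_y^*G$ involves only two derivatives of $\psi_y$, and $G$ is smooth. So $W(\psi_y^*G)$ is a smooth function of the $2$-jet of $y$, with uniformly bounded derivatives. Therefore $\mathcal{P}$ maps a fixed small ball in $C^{5,1/2}$ to $C^{3,1/2}$, with uniformly bounded second derivative.

By (\ref{approx}), $\|\mathcal{P}(0)\|_3=O(\ell^2)$. Moreover, $\mathcal{P}'(0)y=-W'\Lie_yG+J\Pi y$, and this operator differs by $O(\ell)$ from the one in Lemma \ref{lem} with $a^{ij}=G^{ij}$. The contraction principle gives a solution with $\|y\|_5=O(\ell^2)$. It is smooth by elliptic regularity, and $\psi=\psi_y$ is a diffeomorphism because it is $C^1$-close to the identity.

Put $G'=\psi^*G$ and $z=(\Pi G',f_0+\Pi y)$. Then $\|G'-G\|_4=O(\ell^2)$, so $z$ is admissible and $\|G'-Ju\|_4=O(\ell)$. At $(G',z)$, we have $w=0$ and $b=u$, and $G'$ is Einstein. Hence $I$ is stationary in all of its variables. By the uniqueness in Theorem \ref{thm:action}, $g(z)=G'$, and (\ref{EL}) shows that $z$ is a critical point of $S$.

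(c) As $\p_g\cF$ is invertible, the map $\dot z\mapsto(g'(z)\dot z,\dot z)$ identifies $\ker S''$ with the kernel of the full Hessian of $I$. At a critical point, that Hessian is the quadratic form
\[
\SEH''(k,k)-\int_M|\dot w|_g^2\,\upd V_g-\tfrac12\sum_vm_v\dw{(\Pi k-\dot u)_v}{(\Pi k-\dot u)_v}_{u_v}
\]
in $(k,\dot u,\dot f)$, where $\dot w=W'k-J\dot f$.

Suppose that $(k,\dot u,\dot f)$ is in its kernel. Pairing with variations of $u$ alone gives $\dot u=\Pi k$. Next, pair with $(\Lie_\zeta g,\Pi\Lie_\zeta g,\mu)$, for arbitrary $\zeta$ and $\mu$. At an Einstein metric, $\Lie_\zeta g$ is in the kernel of $\SEH''$. Also $W'\Lie_\zeta g=\cD\zeta$, because $w=0$. We obtain
\[
\int_M\langle\dot w,\cD\zeta-J\mu\rangle_g\,\upd V_g=0 ,
\]
and so $\dot w=0$, as in part (a). Therefore $k$ satisfies the linearized Einstein equations. Conversely, these three conditions clearly imply that $(k,\dot u,\dot f)$ is in the kernel. As $J$ is injective, $\dot z\mapsto k=g'(z)\dot z$ is an isomorphism
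\begin{equation}\label{iso}
\ker S''\cong\{k:\ \SEH''k=0,\ W'k\in\im J\}.
\end{equation}

Since $b=u$, we have $Q\xi=(\Pi\Lie_\zeta g,\mu)$. By (\ref{con}), this lies in $\ker S''$ and corresponds to $k=\Lie_\zeta g$. As (\ref{zeta}) is the general solution of (\ref{con}), every Lie derivative in the right-hand side of (\ref{iso}) arises in this way. In particular, $\ker Q$ corresponds to the Killing fields, all of which satisfy (\ref{con}) with $\mu=0$.

Finally, given any solution $k$ of the linearized Einstein equations, put $\zeta=\mathcal{B}^{-1}W'k$. Then $W'(k+\Lie_\zeta g)=J\Pi\zeta$, so every class in $\mathcal{H}(g)$ has a representative in (\ref{iso}).
\end{proof}

It follows that the gauge algebra closes on solutions. Indeed, for fixed $\xi_1$ and $\xi_2$, the flows of $X_i=Q\xi_i$ preserve $S$, and hence its critical set. On that set, $X_ig=\Lie_{\zeta_i}g$. Differentiating along the flows shows that $[X_1,X_2]g$ is again a Lie derivative of $g$. The commutator preserves $S$, so it lies in $\ker S''$ at each critical point. By (\ref{iso}), it lies in $\im Q$.

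\begin{example}
Let $M$ be a K3 surface, so that $d=4$, and take $\Lambda_*=0$. A Ricci-flat metric on $M$ has nonzero Weyl curvature and no Killing fields. Its infinitesimal Einstein deformations have dimension $58$, including the overall scale (Besse, 1987, Chapter 12). Choose $\kappa$ large enough to accommodate such a metric. On every sufficiently fine mesh, it is represented by an exact solution of the lattice equations, at which the Hessian has exactly $4|\mathcal{V}|+58$ independent null vectors. Of these, $4|\mathcal{V}|$ are gauge modes, and the remainder account for the moduli. So the Hessian test of Dittrich (2008) is passed at a curved four-dimensional solution, with no spurious null vectors.
\end{example}

\section{Conclusion}

Nonlinear Riemannian gravity has an exponentially local lattice action with exact gauge symmetry, in four dimensions and in all others from three upwards. The symmetry consists of the diffeomorphisms that satisfy a relaxed gauge constraint, and its Noether relations are exact discrete Bianchi identities.

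The result is classical, and it concerns admissible fields. The action is defined by solving an elliptic problem, and it refers to the metric that is used to build the mesh, although its solutions are Einstein metrics whatever that choice may be. We have made no claim about Lorentzian signature, about exact invariance on a finite stencil, or about actions whose only variables are edge lengths.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Asante, S. K. \& Dittrich, B. 2022 Perfect discretizations as a gateway to one-loop partition functions for 4D gravity. arXiv:2112.03307.
\item Bahr, B. \& Dittrich, B. 2009a (Broken) gauge symmetries and constraints in Regge calculus. arXiv:0905.1670.
\item Bahr, B. \& Dittrich, B. 2009b Improved and perfect actions in discrete gravity. arXiv:0907.4323.
\item Bahr, B., Dittrich, B. \& He, S. 2011 Coarse graining free theories with gauge symmetries: the linearized case. arXiv:1011.3667.
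\item Balaban, T. 1985 The variational problem and background fields in renormalization group method for lattice gauge theories. \textit{Commun. Math. Phys.} \textbf{102}, 277--309.
\item Besse, A. L. 1987 \textit{Einstein manifolds}. Berlin: Springer.
\item Combes, J. M. \& Thomas, L. 1973 Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \textit{Commun. Math. Phys.} \textbf{34}, 251--270.
\item DeTurck, D. M. 1983 Deforming metrics in the direction of their Ricci tensors. \textit{J. Differ. Geom.} \textbf{18}, 157--162.
\item Dittrich, B. 2008 Diffeomorphism symmetry in quantum gravity models. arXiv:0810.3594.
\item Dittrich, B. 2012 How to construct diffeomorphism symmetry on the lattice. arXiv:1201.3840.
\item Dittrich, B. 2014 The continuum limit of loop quantum gravity: a framework for solving the theory. arXiv:1409.1450.
\item Dittrich, B. \& H\"ohn, P. A. 2010 From covariant to canonical formulations of discrete gravity. arXiv:0912.1817.
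\item Dittrich, B., Kami\'nski, W. \& Steinhaus, S. 2014 Discretization independence implies non-locality in 4D discrete quantum gravity. arXiv:1404.5288.
\item Friedrich, H. 1985 On the hyperbolicity of Einstein's and other gauge field equations. \textit{Commun. Math. Phys.} \textbf{100}, 525--543.
\item Ginsparg, P. H. \& Wilson, K. G. 1982 A remnant of chiral symmetry on the lattice. \textit{Phys. Rev. D} \textbf{25}, 2649--2657.
\item Hasenfratz, P. \& Niedermayer, F. 1994 Perfect lattice action for asymptotically free theories. \textit{Nucl. Phys. B} \textbf{414}, 785--814.
\item Hern\'andez, P., Jansen, K. \& L\"uscher, M. 1999 Locality properties of Neuberger's lattice Dirac operator. \textit{Nucl. Phys. B} \textbf{552}, 363--378.
\item Hydon, P. E. \& Mansfield, E. L. 2011 Extensions of Noether's Second Theorem: from continuous to discrete systems. \textit{Proc. R. Soc. A} \textbf{467}, 3206--3221.
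\item M{\aa}lqvist, A. \& Peterseim, D. 2014 Localization of elliptic multiscale problems. \textit{Math. Comp.} \textbf{83}, 2583--2603.
\item Regge, T. 1961 General relativity without coordinates. \textit{Nuovo Cimento} \textbf{19}, 558--571.
\item Ro\v{c}ek, M. \& Williams, R. M. 1981 Quantum Regge calculus. \textit{Phys. Lett. B} \textbf{104}, 31--37.
\item Shi, W.-X. 1989 Deforming the metric on complete Riemannian manifolds. \textit{J. Differ. Geom.} \textbf{30}, 223--301.
\item Wilson, K. G. 1974 Confinement of quarks. \textit{Phys. Rev. D} \textbf{10}, 2445--2459.
\end{list}

\end{document}
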